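\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\res{\mathrm{res}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\Gk{G^{(k)}_{n,p}}

\title{Resilience of Ramsey properties of random hypergraphs down to the Kohayakawa--Kreuter threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hancock, Staden and Treglown determined asymptotically how many edges must be deleted from the random hypergraph $\Gk$ to destroy the $(H_1,\dots,H_r)$-Ramsey property when $p\gg n^{-1/m_k(H_1)}$. The property itself holds already for $p\gg n^{-1/m_k(H_1,H_2)}$. We give an asymptotic formula for the resilience in the whole of this larger range, for all $k$-uniform hypergraphs $H_1,\dots,H_r$. In particular:
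\begin{itemize}
\item The resilience has the same order as the expected number of copies of the rarest subgraph of $H_1$.
\item Outside finitely many windows in which $p$ varies by a constant factor, it is asymptotic to $\gamma\binom{n}{a}p^b$, where $\gamma$ is given by a deterministic extremal problem. For $(K_4,K_3)$ and $n^{-5/12}\ll p\ll n^{-2/5}$ the answer is $(1+o(1))n^4p^6/200$.
\item The range of $p$ is best possible whenever $H_2$ has at least two edges.
\end{itemize}
\end{abstract}

\maketitle
\begin{center}MSC: 05C55, 05C65, 05C80, 05D10.\end{center}

\section{Introduction}

The transference theorems of Conlon and Gowers~\cite{cg} and Schacht~\cite{schacht}, and the container theorems of Balogh, Morris and Samotij~\cite{bms} and Saxton and Thomason~\cite{st}, show that many extremal problems have the same answer in a sparse random hypergraph as in the complete one. Hancock, Staden and Treglown~\cite{hst} used containers to prove a result of this kind for the resilience of Ramsey properties. Their theorem covers the densities at which a positive proportion of the edges has to be deleted. For asymmetric Ramsey properties this leaves a polynomially wide range of densities in which the random hypergraph is Ramsey but the resilience was not known. The aim of this paper is to close that gap.

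We review the earlier results in Sections~\ref{secthr} and~\ref{secold} and state ours in Section~\ref{secnew}. Sections~\ref{secnot} and~\ref{seccont} contain the general tools, which we apply in Section~\ref{secapp}.

\subsection{Ramsey properties of random hypergraphs}\label{secthr}
We write \emph{$k$-graph} for $k$-uniform hypergraph. The random $k$-graph $\Gk$ contains each $k$-subset of $[n]$ independently with probability $p$. A $k$-graph is \emph{$(H_1,\dots,H_r)$-Ramsey} if every colouring of its edges with colours $1,\dots,r$ contains, for some $i$, a copy of $H_i$ in colour $i$. The $H_i$ always have at least one edge, and we may assume that they have no isolated vertices.

The \emph{$k$-density} $m_k(H)$ is the maximum of $1/k$ and the numbers $(e(I)-1)/(v(I)-k)$ over $I\subseteq H$ with $e(I)\geq2$. We order the hypergraphs so that $m_k(H_1)\geq\dots\geq m_k(H_r)$, and put
$$
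m_k(H_1,H_2):=\max_{\emptyset\neq I\subseteq H_1}\frac{e(I)}{v(I)-k+1/m_k(H_2)},\qquad p_0:=n^{-1/m_k(H_1,H_2)}.
$$
If $m_k(H_1)>m_k(H_2)$ then $m_k(H_1,H_2)$ lies strictly between these two numbers; otherwise all three coincide.

R\"odl and Ruci\'nski~\cite{rr} found the threshold for symmetric Ramsey properties of random graphs. Kohayakawa and Kreuter~\cite{kk} conjectured that in the asymmetric case the threshold is $p_0$, and this is now a theorem. The $1$-statement is due to Mousset, Nenadov and Samotij~\cite{mns}. The $0$-statement was completed by Christoph, Martinsson, Steiner and Wigderson~\cite{cmsw}, building on~\cite{bhh,ksw}. Below, w.h.p.\ means with probability tending to $1$ as $n\to\infty$.

\begin{theorem}[\cite{bhh,cmsw,ksw,mns}]\label{thmkk}
Let $H_1,\dots,H_r$ be graphs with $m_2(H_1)\geq\dots\geq m_2(H_r)$ and $m_2(H_2)>1$. There are $c,C>0$ such that w.h.p.\ $G_{n,p}$ is $(H_1,\dots,H_r)$-Ramsey if $p\geq Cp_0$, and is not if $p\leq cp_0$.
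\end{theorem}

As noted in~\cite{mns}, the $1$-statement extends to $k$-graphs. The $0$-statement does not in general, as was shown by Gugelmann, Nenadov, Person, \v Skori\'c, Steger and Thomas~\cite{gnpsst}.

\subsection{Resilience of Ramsey properties}\label{secold}
Let $\res(G)$ be the least number of edges whose deletion from $G$ leaves a $k$-graph that is not $(H_1,\dots,H_r)$-Ramsey. This is the \emph{global resilience} of the property, in the terminology of Sudakov and Vu~\cite{sv}. Let $\pi(H_1,\dots,H_r)$ be the limit, as $n\to\infty$, of the largest edge density of an $n$-vertex $k$-graph that is not $(H_1,\dots,H_r)$-Ramsey.

\begin{theorem}[\cite{hst}]\label{thmhst}
Let $H_1,\dots,H_r$ be $k$-graphs, none of them a matching, with $m_k(H_1)\geq\dots\geq m_k(H_r)$. For every $\delta>0$ there is $C>0$ such that if $p>Cn^{-1/m_k(H_1)}$, then w.h.p.
$$\res(\Gk)=(1-\pi(H_1,\dots,H_r)\pm\delta)\,e(\Gk).$$
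\end{theorem}

For $p\ll n^{-1/m_k(H_1)}$ a negligible proportion of the edges meets every copy of $H_1$, so the resilience is $o(pn^k)$. When also $p\gg p_0$, the $1$-statement says that it is positive. To our knowledge its order of magnitude in this range has not been determined before.

\subsection{New resilience results}\label{secnew}
For non-empty $I\subseteq H_1$ put
$$\mu_I:=n^{v(I)}p^{e(I)},\qquad\text{and let}\qquad \Phi:=\min_{\emptyset\neq I\subseteq H_1}\mu_I.$$
Let $\tau_H(G)$ be the least number of edges whose deletion makes $G$ $H$-free.

There is a simple way to destroy the Ramsey property. Before looking at the random hypergraph, fix a $k$-graph $F$ on $[n]$ that is not $(H_2,\dots,H_r)$-Ramsey. Use colours $2,\dots,r$ on the edges that fall in $F$, use colour $1$ elsewhere, and delete edges until no copy of $H_1$ in colour $1$ remains. The expected cost for the best $F$ is
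$$
\rho=\rho(n,p):=\min\left\{\EE\big[\tau_{H_1}(\Gk-F)\big]: F\subseteq\tbinom{[n]}{k}\text{ is not $(H_2,\dots,H_r)$-Ramsey}\right\}.
$$
Our main result says that for $p\gg p_0$ nothing is gained by letting $F$ depend on $\Gk$, while for $p\ll p_0$ almost the entire cost can be saved.

\begin{theorem}\label{main}
Let $k,r\geq2$ and let $H_1,\dots,H_r$ be non-empty $k$-graphs with $m_k(H_1)\geq\dots\geq m_k(H_r)$. There is $c>0$ such that for every $\delta>0$ there is $C>0$ for which the following hold for all $n\geq C$ and $p\in(0,1]$.
\begin{itemize}
\item[(i)] $c\Phi\leq\rho\leq\Phi$.
\item[(ii)] If $p\geq Cp_0$, then
$$\PP\big[\res(\Gk)\leq(1-\delta)\rho\big]\leq\exp(-\Phi/C)\quad\text{and}\quad\PP\big[\res(\Gk)\geq(1+\delta)\rho\big]\leq C/\Phi.$$
\item[(iii)] If $p\leq p_0/C$ and $e(H_2)\geq2$, then $\EE[\res(\Gk)]\leq\delta\rho$.
\end{itemize}
\end{theorem}

In (ii) we have $\Phi\geq n$ unless $H_2$ is a matching, and $\Phi\to\infty$ whenever $p/p_0\to\infty$; see~\eqref{PhiN}. In either case, w.h.p.\ $\res(\Gk)=(1\pm\delta)\rho=\Theta(\Phi)$.

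Next we evaluate $\rho$. A \emph{template} on $[n]$ is a pair $(F,\cM)$ such that $F\subseteq\binom{[n]}{k}$ is not $(H_2,\dots,H_r)$-Ramsey, $\cM$ is a family of non-empty $k$-graphs on subsets of $[n]$, and every copy of $H_1$ in the complement of $F$ contains a member of $\cM$. The \emph{type} of a non-empty $I\subseteq H_1$ without isolated vertices is $(v(I),e(I))$. For a type $(a,b)$, let $g_{a,b}(n)$ be the least value of $|\cM|$ over the templates in which each member of $\cM$ is a copy of a subgraph of $H_1$ of type $(a,b)$. We will see that the limit
$$\gamma_{a,b}:=\lim_{n\to\infty}g_{a,b}(n)\Big/\binom{n}{a}$$
exists and is positive. Call the type $(a,b)$ \emph{$C$-dominant} at $(n,p)$ if $\mu_I\geq Cn^ap^b$ for every non-empty $I\subseteq H_1$ of another type.

\begin{theorem}\label{explicit}
Let $H_1,\dots,H_r$ be as in Theorem~\ref{main}. For every $\delta>0$ there is $C>0$ such that the following holds. If $n\geq C$, $p\geq Cp_0$ and $(a,b)$ is $C$-dominant at $(n,p)$, then with probability at least $1-C/\Phi$,
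$$\res(\Gk)=(1\pm\delta)\,\gamma_{a,b}\binom{n}{a}p^b.$$
\end{theorem}

If $n\geq C$ and no type is $C$-dominant, then $1\leq\mu_{I'}/\mu_I<C$ for some $I,I'$ with $e(I)\neq e(I')$. So $p$ is within a factor $C$ of one of finitely many powers of $n$, whose exponents depend only on $H_1$. We call these ranges the \emph{critical windows}. Inside them Theorem~\ref{main} still applies, but we do not obtain a closed form for $\rho$ (see Section~\ref{secopen}).

The two theorems relate to earlier work as follows.
\begin{itemize}
\item If $p\geq Cn^{-1/m_k(H_1)}$, then $(k,1)$ is $C$-dominant, and $\gamma_{k,1}=1-\pi(H_1,\dots,H_r)$. So Theorem~\ref{explicit} contains Theorem~\ref{thmhst}. (For $r=1$, let $H_2$ be a single edge.)
\item Theorem~\ref{main} contains the $1$-statement of Theorem~\ref{thmkk} and its hypergraph version. The exponent in the failure probability has the right order for $p\leq1/2$, since then $\Gk$ is $H_1$-free with probability at least $\exp(-2\Phi)$, by Harris's inequality.
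\item Although $p_0$ need not be the threshold for a random $k$-graph to be Ramsey, it is the threshold for the resilience to have order $\Phi$ whenever $e(H_2)\geq2$.
\item Suppose that $H_1$ is $k$-balanced, that is, the maximum defining $m_k(H_1)$ is attained by $H_1$ itself. Then $(v(H_1),e(H_1))$ is $C$-dominant for all $p\leq n^{-1/m_k(H_1)}/C$, so there is only one critical window. Below it the resilience is governed by the least number of copies of $H_1$ in the complement of a $k$-graph that is not $(H_2,\dots,H_r)$-Ramsey.
\end{itemize}

For two cliques, the last quantity is the subject of a problem of Erd\H{o}s on the number of cliques in graphs with bounded independence number. For instance, the least asymptotic density of $K_4$ in the complement of a triangle-free graph is $3/25$, by results of Das, Huang, Ma, Naves and Sudakov~\cite{dhmns} and of Pikhurko and Vaughan~\cite{pv}. As $R(4,3)=9$, for $(H_1,H_2)=(K_4,K_3)$ we obtain that w.h.p.
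$$
\res(G_{n,p})=\begin{cases}
0&\text{if }p\ll n^{-5/12};\\
(1+o(1))\,n^4p^6/200&\text{if }n^{-5/12}\ll p\ll n^{-2/5};\\
(1+o(1))\,n^2p/16&\text{if }p\gg n^{-2/5}.
\end{cases}
$$
The middle line is the new one. Several phases governed by deterministic extremal problems also appear in the work of Samotij and Shikhelman~\cite{ss} on a different question, the generalised Tur\'an problem in random graphs.

\subsection{The method}
We show that if the resilience is small with probability $\exp(-o(\Phi))$, then there is a cheap template. We apply containers twice, first to the colours $2,\dots,r$ and then to the copies of the rarest parts of $H_1$ that survive the deletion. This gives an approximate template, which we repair with a theorem of Austin and Tao~\cite{at}.

The first application builds on two earlier ideas. One, from~\cite{gnpsst}, is to take fingerprints only among the edges that lie in copies of $H_1$. The other, from~\cite{mns}, is to sparsify when $H_1$ is not balanced. The sparsification in~\cite{mns} discards most copies of $H_1$ even in the balanced case, and it is not designed to preserve the resilience. We instead sample copies of $H_1$ in a way that keeps the rarest parts intact, and use the second application of containers to recover what the sampling loses.

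\section{Notation and probabilistic tools}\label{secnot}

We identify a $k$-graph with its edge set, so $v(I)$ is the number of vertices covered by $I$. Put $K:=\binom{[n]}{k}$. An \emph{embedding} of $J$ is an injection $\phi:V(J)\to[n]$, and $\phi(I)\subseteq K$ is the image of $I\subseteq J$. For a family $\cM$ of non-empty subsets of $K$, let $\tau_\cM(G)$ be the least size of a set $D$ such that $G-D$ contains no member of $\cM$. Logarithms are natural.

A \emph{product set} is a random subset $X$ of a finite set whose elements are included independently, possibly with different probabilities. We write $X_\lambda$ for the set obtained from a fixed or random set $X$ by keeping each element independently with probability $\lambda$. A \emph{down-set} is a family closed under taking subsets. By Harris's inequality, for a product set any two decreasing events are positively correlated, and a decreasing and an increasing event are negatively correlated.

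For $0<x\leq1$, a set of size at most $T$ has at most
\begin{equation}\label{binom}
(1+x)^Tx^{-m}\leq\exp\big(xT+m\log(1/x)\big)
\end{equation}
subsets of size at most $m$. We use the following form of Janson's inequality (see~\cite[Theorem~2.14]{jlr}).

\begin{proposition}\label{janson}
Let $X$ be a product set and $(U_i)$ a finite family of non-empty sets. Put $\mu:=\sum_i\PP[U_i\subseteq X]$ and $\Delta:=\sum\PP[U_i\cup U_j\subseteq X]$, where the second sum is over ordered pairs $(i,j)$ with $U_i\cap U_j\neq\emptyset$, including $i=j$. Then $X$ contains no $U_i$ with probability at most $\exp(-\mu^2/2\Delta)$.
\end{proposition}

In particular, if $R\subseteq K$ contains $\eta n^{v(J)}$ copies of a non-empty $k$-graph $J$, then
\begin{equation}\label{jansonJ}
\PP[R_w\text{ is $J$-free}]\leq\exp\Big(-c_J\,\eta^2\min_{\emptyset\neq I\subseteq J}n^{v(I)}w^{e(I)}\Big),
\end{equation}
where $c_J>0$ depends only on $J$. Indeed, $\mu=\eta n^{v(J)}w^{e(J)}$ and $\Delta=O(\sum_In^{2v(J)-v(I)}w^{2e(J)-e(I)})$.

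The next lemma combines two standard tricks (see~\cite{jlr}).

\begin{lemma}\label{thin}
Let $X$ be a product set, $\cD$ a down-set, $t\geq0$ and $L\in\mathbb N$. Then
$$\PP[X\setminus D\in\cD\text{ for some $D$ with }|D|\leq t]\leq2^t\,\PP[X_{1/(2L)}\in\cD]^L.$$
\end{lemma}
\begin{proof}
Given $X$ and such a set $D$, the set $X_{1/2}$ avoids $D$ with probability at least $2^{-t}$. So the left-hand side is at most $2^t\PP[X_{1/2}\in\cD]$. The union of $L$ independent copies of $X_{1/(2L)}$ can be coupled to lie inside $X_{1/2}$, and if $X_{1/2}\in\cD$ then all $L$ copies are in $\cD$.
\end{proof}

\begin{lemma}\label{conc}
Let $\cM$ be a family of non-empty subsets of $K$, let $G=\Gk$ and put $u:=\sum_{x\in\cM}|x|p^{|x|}$. Then $\mathrm{Var}[\tau_\cM(G)]\leq u$. Further, if $\PP[\tau_\cM(G)\leq t]=\beta>0$, then
$$\EE[\tau_\cM(G)]\leq t+2\sqrt{u\log(1/\beta)}.$$
\end{lemma}
\begin{proof}
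Let $U$ be the union of the members of $\cM$ contained in $G$, so that $\EE|U|\leq u$ and $\tau_\cM(G)=\tau_\cM(U)$. The difference $\tau_\cM(G)-\tau_\cM(G-e)$ is $0$ or $1$, and is $0$ for $e\notin U$. By the Efron--Stein inequality (see~\cite[Chapter~3]{blm}),
$$\mathrm{Var}[\tau_\cM(G)]\leq\sum_{e\in K}\EE\big[(\tau_\cM(G)-\tau_\cM(G-e))^2\big]\leq u.$$

Let $d$ be the convex distance from $G$ to the event $\{\tau_\cM\leq t\}$. Talagrand's inequality~\cite{tal} states that $\EE[\exp(d^2/4)]\leq1/\beta$, so $\EE[d^2]\leq4\log(1/\beta)$ by Jensen's inequality. By the definition of $d$, some $G'$ with $\tau_\cM(G')\leq t$ differs from $G$ in at most $d\sqrt{|U|}$ elements of $U$. Hence $\tau_\cM(G)\leq t+d\sqrt{|U|}$. Now take expectations and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Container results for down-sets}\label{seccont}

We need the hard-core container lemma of Campos and Samotij~\cite[Theorem~B]{cs} with unequal probabilities. The ideas are theirs; we include a proof to cover this extension.

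\begin{lemma}\label{cont}
Let $\cI$ be a non-empty down-set of subsets of a finite set $V$, and let $0<\xi<1$. Let $P$ be a product set containing each $x\in V$ with probability $w_x\in(0,1/2]$, and put $W:=\sum_xw_x$. There are a family $\cS\subseteq\cI$ and a function $f:\cS\to2^V$ such that:
\begin{itemize}
\item[(i)] for every $A\in\cI$ there is $S\in\cS$ with $S\subseteq A\subseteq f(S)$;
\item[(ii)] $|S|\leq2W/\xi$ for all $S\in\cS$;
\item[(iii)] $\PP[P\cap f(S)\in\cI]\geq\exp(-2\xi W)$ for all $S\in\cS$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $z(S):=\PP[S\cup P\in\cI]$, and define
$$\cS:=\{S\in\cI:z(S)\leq(1-\xi)^{|S|}\},\qquad f(S):=\{x\in V:z(S\cup\{x\})\geq(1-\xi)z(S)\}.$$
For $S\in\cI$ we have $z(S)\geq\PP[P=\emptyset]\geq\exp(-2W)$, which gives (ii). For (i), note that $\emptyset\in\cS$, and take a maximal $S\in\cS$ contained in $A$. Clearly $S\subseteq f(S)$. If $x\in A\setminus S$, then $z(S\cup\{x\})>(1-\xi)^{|S|+1}\geq(1-\xi)z(S)$, so $x\in f(S)$.

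For (iii), let $Q$ be $P$ conditioned on $S\cup P\in\cI$. Reveal the elements of $f(S)$ in a fixed order, and let $q_x$ be the conditional probability that $x\in Q$ given what was revealed earlier. Since we conditioned on a decreasing event, $q_x\leq w_x$. Also $\EE[q_x]=w_xz(S\cup\{x\})/z(S)\geq(1-\xi)w_x$.

Let $d(q\|w)$ be the relative entropy of two Bernoulli distributions with means $q$ and $w$. It is convex in $q$ and vanishes at $q=w$, so $d(q_x\|w_x)\leq(1-q_x/w_x)\,d(0\|w_x)$. By the chain rule, the relative entropy of $Q\cap f(S)$ with respect to $P\cap f(S)$ is
$$\sum_{x\in f(S)}\EE[d(q_x\|w_x)]\leq\xi\sum_{x\in V}\log\frac{1}{1-w_x}\leq2\xi W.$$
As $Q\cap f(S)$ always lies in $\cI$, this relative entropy is at least $-\log\PP[P\cap f(S)\in\cI]$.
\end{proof}

The next lemma is an abstract form of the union bounds in~\cite{gnpsst,mns}. It allows us to pay only for the fingerprints that are typically present, rather than for their expected number.

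\begin{lemma}\label{pigeon}
Let $X$ be a product set in $V$, and $X'$ an independent copy of $X$. For each $s$ in a finite index set, let $T_s\subseteq V$ and let $\cB_s$ be a down-set. Write $\nu(A):=|\{s:T_s\subseteq A\}|$. Suppose that
\begin{itemize}
\item[(a)] $\cE$ is a down-set, and for every $A\in\cE$ there is $s$ with $T_s\subseteq A$ and $A\in\cB_s$;
\item[(b)] $\PP[\nu(X\cup X')\leq M]\geq3/4$.
\end{itemize}
Then $\PP[X\in\cE]\leq4M\max_s\PP[X\in\cB_s]$.
\end{lemma}
\begin{proof}
Call $A\subseteq V$ \emph{good} if $\PP[\nu(A\cup X')\leq M]\geq1/2$. The good sets form a down-set, and by (b), $X$ is good with probability at least $1/2$. Conditioned on $T_s\subseteq X$, the set $X$ is distributed as $T_s\cup X'$. Therefore
$$\sum_{s:\,T_s\text{ good}}\PP[T_s\subseteq X]\leq2\sum_s\PP[T_s\subseteq X\text{ and }\nu(X)\leq M]\leq2M.$$
If $X\in\cE$ is good, then the set $T_s$ given by (a) is good. Two applications of Harris's inequality give
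$$\tfrac12\PP[X\in\cE]\leq\PP[X\in\cE\text{ and $X$ is good}]\leq\sum_{s:\,T_s\text{ good}}\PP[T_s\subseteq X]\,\PP[X\in\cB_s],$$
and the lemma follows.
\end{proof}

\section{Applications of the container method to Ramsey resilience}\label{secapp}

\subsection{Definitions and notation}
Fix $H_1,\dots,H_r$ as in Theorem~\ref{main}. Write $H:=H_1$, $v:=v(H)$, $h:=e(H)$, $G:=\Gk$ and
$$N:=n^{k-1/m_k(H_2)}.$$
Then $N\geq1$, and $N\geq n$ unless $H_2$ is a matching. The definition of $m_k(H_1,H_2)$ says that $\Phi=N$ when $p=p_0$. Each $\mu_I$ has degree at least one in $p$, so
\begin{equation}\label{PhiN}
\Phi\geq(p/p_0)N\ \text{ if }p\geq p_0,\qquad\Phi\leq(p/p_0)N\ \text{ if }p\leq p_0.
\end{equation}

We shall argue along sequences of pairs $(n,p)$ with $n\to\infty$. Asymptotic notation refers to the sequence, and implicit constants may depend on it. A sequence is \emph{regular} if, for each non-empty $I\subseteq H$, the ratio $\mu_I/\Phi$ is either bounded or tends to infinity. In the first case $I$ is \emph{tight}. Every sequence has a regular subsequence, and a regular sequence has at least one tight subgraph. The maximal tight subgraphs $B_1,\dots,B_\ell$ are the \emph{blocks} of $H$. Let $B_0$ be the set of edges of $H$ that lie in no block.

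\begin{fact}\label{blocks}
The blocks are pairwise edge-disjoint. Hence no subgraph that meets $B_0$, or that meets two blocks, is tight.
\end{fact}
\begin{proof}
If two tight subgraphs $I,I'$ share an edge, then $\mu_{I\cup I'}\leq\mu_I\mu_{I'}/\mu_{I\cap I'}=O(\Phi)$, so $I\cup I'$ is tight.
\end{proof}

Let $\cV$ be the set of all copies of blocks in $K$, and let $\cV(G')$ be the set of those contained in $G'$. There is a constant $\Lambda$ such that
\begin{equation}\label{Lambda}
\sum_{x\in\cV}p^{|x|}\leq\sum_{j\in[\ell]}\mu_{B_j}\leq\Lambda\Phi.
\end{equation}
Let $\rho^*$ be the minimum of $\EE[\tau_\cM(G)]$ over all templates $(F,\cM)$ with $\cM\subseteq\cV$. Every template satisfies $\res(G)\leq\tau_H(G-F)\leq\tau_\cM(G)$, so
\begin{equation}\label{easy}
\EE[\res(G)]\leq\rho\leq\rho^*.
\end{equation}

\subsection{Repairing an approximate template}
Fix $d$ and a finite set of labels. A \emph{structure} on a finite set assigns a label to every ordered tuple of at most $d$ distinct elements. A property of structures is \emph{hereditary} if it is preserved by isomorphisms and by restriction to subsets. Austin and Tao proved that every such property is testable, in the following sense.

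\begin{theorem}[\cite{at}]\label{thmat}
For every hereditary property $\mathcal P$ and $\eta>0$ there are $m\in\mathbb N$ and $\eta'>0$ such that the following holds for $n\geq m$. Suppose that all but at most $\eta'\binom nm$ of the $m$-subsets of a structure on $[n]$ induce a structure with property $\mathcal P$. Then some structure on $[n]$ with property $\mathcal P$ differs from it on at most $\eta n^j$ of the $j$-tuples, for each $j\leq d$.
\end{theorem}

(In~\cite{at} the conclusion bounds the proportion of $d$-sets on which the restrictions differ. This proportion is at least the corresponding one for $j$-sets.)

\begin{lemma}\label{repair}
Consider a regular sequence. Suppose that $F=F_2\cup\dots\cup F_r\subseteq K$ and $\cM\subseteq\cV$ are such that
\begin{itemize}
\item[(a)] each $F_i$ contains $o(n^{v(H_i)})$ copies of $H_i$;
\item[(b)] all but $o(n^v)$ copies of $H$ in $K-F$ contain a member of $\cM$.
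\end{itemize}
Then $\rho^*\leq\EE[\tau_\cM(G)]+o(\Phi)$.
\end{lemma}
\begin{proof}
Give the edges of $K-F$ colour $1$, and give each $e\in F$ a colour $i$ with $e\in F_i$. Encode this colouring and $\cM$ as a structure with $d=v$. The label of a tuple records which $k$-graphs spanning exactly its entries belong to $\cM$ and, for a $k$-tuple, also its colour.

Let $\mathcal P$ be the property of encoding an $r$-colouring of all $k$-sets together with a family of copies of blocks, such that there is no $H_i$ in colour $i$ for $i\geq2$, and every $H$ in colour $1$ contains a member of the family. This property is hereditary. By (a) and (b), for each fixed $m$ a random $m$-subset of $[n]$ violates $\mathcal P$ with probability $o(1)$. So Theorem~\ref{thmat} gives a template $(F',\cM')$ with $\cM'\subseteq\cV$ such that $\cM'\setminus\cM$ contains $o(n^{v(B_j)})$ copies of each $B_j$. Thus
$$\rho^*\leq\EE[\tau_{\cM'}(G)]\leq\EE[\tau_\cM(G)]+\sum_{x\in\cM'\setminus\cM}p^{|x|}=\EE[\tau_\cM(G)]+o(\Phi).\qedhere$$
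\end{proof}

\subsection{From small resilience to a cheap template}
Call an event \emph{plausible} if its probability is at least $\exp(-o(\Phi))$. The following proposition is the main step.

\begin{proposition}\label{key}
Consider a regular sequence with $p/p_0\to\infty$, and let $0\leq t=O(\Phi)$. If the event $\res(G)\leq t$ is plausible, then $\rho^*\leq t+o(\Phi)$.
\end{proposition}
\begin{proof}
Let $\omega$ be the minimum of $\Phi/N$ and the ratios $\mu_I/\Phi$ for non-tight $I$. By~\eqref{PhiN} we have $\omega\to\infty$, and so $\Phi\to\infty$. Put $\eps:=1/\lceil\log\omega\rceil$. Then $\eps\to0$, while $\eps^j\omega\to\infty$ for every fixed $j$. Put $\kappa:=6h+5$, and let
$$q:=1\ \text{ if $H$ is tight},\qquad q:=\eps^{-\kappa}\Phi/\mu_H\ \text{ otherwise}.$$
In both cases $q\leq1$ for large $n$, and $q\mu_H=O(\eps^{-\kappa}\Phi)$.

Let $\Gamma$ be the set of embeddings of $H$. Take independent random sets
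$$G_1:=K_{(1-\eps)p},\qquad G_2:=K_{\eps p},\qquad Y:=\Gamma_q,$$
and regard $X:=(G_1,G_2,Y)$ as a product set in the disjoint union $K\sqcup K\sqcup\Gamma$. For $\phi\in\Gamma$ put
$$T_\phi:=\big(\phi(B_1\cup\dots\cup B_\ell),\ \phi(B_0),\ \{\phi\}\big),$$
and call $\phi$ \emph{active} if $T_\phi\subseteq X$. Let $\cE$ be the decreasing event that $\res(G_1\cup G_2)\leq t$. It is plausible, since $G_1\cup G_2$ can be coupled to lie inside $G$.

Say that $\phi$ \emph{avoids} $F\subseteq K$ if $\phi(H)\cap F=\emptyset$. Let $\cB(F)$ be the decreasing event that some set of at most $t$ edges meets $\phi(H)$ for every active $\phi$ that avoids $F$.

\medskip
\noindent\textbf{Step 1.} \emph{There is a fixed $F=F_2\cup\dots\cup F_r$ satisfying Lemma~\ref{repair}(a) for which $\cB(F)$ is plausible.}

\smallskip
For each $i\geq2$, apply Lemma~\ref{cont} to the down-set of $H_i$-free subsets of $K$, with $\xi=\eps$ and all probabilities equal to $w:=n^{-1/m_k(H_2)}$. Here $W\leq N$. We obtain $\cS_i$ and $f_i$, where each $S\in\cS_i$ has size at most $2N/\eps$ and $f_i(S)_w$ is $H_i$-free with probability at least $\exp(-2\eps N)$. Since $m_k(H_i)\leq m_k(H_2)$, every non-empty $I\subseteq H_i$ satisfies $n^{v(I)}w^{e(I)}\geq N$. So by~\eqref{jansonJ}, each $f_i(S)$ contains $O(\sqrt\eps\,n^{v(H_i)})$ copies of $H_i$.

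We now set up Lemma~\ref{pigeon}. An index $s$ is a set of at most $2rN/\eps$ triples $(\phi,e,i)\in\Gamma\times H\times\{2,\dots,r\}$ such that
$$S_i(s):=\{\phi(e):(\phi,e,i)\in s\}\in\cS_i\quad\text{for each }i\geq2.$$
Let $T_s$ be the union of the sets $T_\phi$ over the triples in $s$. Put $F(s):=\bigcup_{i\geq2}f_i(S_i(s))$ and $\cB_s:=\cB(F(s))$.

To check (a), suppose that $\cE$ holds. Take $D$ with $|D|\leq t$ and a colouring of $(G_1\cup G_2)-D$ with no $H_i$ in colour $i$ for any $i$. For $i\geq2$, let $E_i$ be the set of edges of colour $i$ that lie in $\phi(H)$ for some active $\phi$. Choose $S_i\in\cS_i$ with $S_i\subseteq E_i\subseteq f_i(S_i)$. For each edge of each $S_i$, choose one triple $(\phi,e,i)$ such that $\phi$ is active and $\phi(e)$ is that edge. These triples form an index $s$ with $T_s\subseteq X$. If an active $\phi$ avoided both $F(s)$ and $D$, then $\phi(H)$ would be a copy of $H$ in colour $1$. So $\cB_s$ holds.

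For (b), the expected number of $\phi$ with $T_\phi\subseteq X\cup X'$ is at most $2^{h+1}q\mu_H$. By Markov's inequality, with probability at least $3/4$ there are only $O(\eps^{-\kappa}\Phi)$ triples involving such a $\phi$. By~\eqref{binom} with $x=\eps^{\kappa+1}$, condition (b) holds with
$$\log M=O(\eps\Phi+\eps^{-2}N)=o(\Phi).$$
So by Lemma~\ref{pigeon} some $\cB_s$ is plausible, and we take $F_i:=f_i(S_i(s))$.

\medskip
Fix this $F$. In Steps 2 and 3 we find a fixed $\cM\subseteq\cV$ such that
\begin{equation}\label{goal}
\text{$\cM$ satisfies Lemma~\ref{repair}(b), and the event $\tau_\cM(G_1)\leq t$ is plausible.}
\end{equation}
If $H$ is tight, let $\cM$ be the family of all copies of $H$ in $K-F$. Then $\cB(F)$ is precisely the event $\tau_\cM(G_1)\leq t$, and we go directly to Step~4. So assume in Steps 2 and 3 that $H$ is not tight.

For $A\subseteq\cV$, let $\cD_A$ be the down-set of pairs $(G',Y')\subseteq K\sqcup\Gamma$ for which there is no $\phi\in Y'$ that avoids $F$ and satisfies $\phi(B_0)\subseteq G'$ and $\phi(B_1),\dots,\phi(B_\ell)\in A$. Put $\lambda:=\eps^4/2$ and $Z:=(G_2,Y)_\lambda$, and define
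$$\cI:=\big\{A\subseteq\cV:\PP[Z\in\cD_A]\geq\exp(-\eps^3\Phi)\big\}.$$
This is a down-set containing $\emptyset$. Let $\cE'$ be the down-set of those $G'\subseteq K$ such that $\cV(G'-D)\in\cI$ for some $D$ with $|D|\leq t$.

\medskip
\noindent\textbf{Step 2.} \emph{The event $G_1\in\cE'$ is plausible.}

\smallskip
By~\eqref{Lambda}, the decreasing event $|\cV(G_1)|\leq2\Lambda\Phi$ has probability at least $1/2$. By Harris's inequality, its intersection with $\cB(F)$ is plausible.

Condition on any $G_1\notin\cE'$ with $|\cV(G_1)|\leq2\Lambda\Phi$. Suppose that $\cB(F)$ holds, as witnessed by a set $D$. Then $A:=\cV(G_1-D)$ is a subset of $\cV(G_1)$ that is not in $\cI$, and $(G_2-D,Y)\in\cD_A$. For a fixed $A\notin\cI$, Lemma~\ref{thin} with $L=\eps^{-4}$ shows that such a set $D$ exists with probability at most $2^t\exp(-\Phi/\eps)$. Summing over $A$, we obtain
$$\exp(-o(\Phi))\leq\PP[G_1\in\cE']+2^{2\Lambda\Phi+t}\exp(-\Phi/\eps).$$
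The last term is less than $\exp(-\Phi)$ for large $n$, which completes the step.

\medskip
\noindent\textbf{Step 3.} \emph{There is $\cM\subseteq\cV$ satisfying~\eqref{goal}.}

\smallskip
Apply Lemma~\ref{cont} to $\cI$, with $\xi=\eps$ and $w_x:=\eps^2p^{|x|}$ for $x\in\cV$. By~\eqref{Lambda}, $W\leq\eps^2\Lambda\Phi$. We obtain $\cS$ and $f$, where each $S\in\cS$ has size at most $2\eps\Lambda\Phi$.

Now apply Lemma~\ref{pigeon} to $G_1$ and $\cE'$, with index set $\cS$. Let $T_S$ be the union of the members of $S$, and let $\cB_S$ be the event $\tau_{\cV\setminus f(S)}(G_1)\leq t$. If $\cV(G_1-D)\in\cI$ and $|D|\leq t$, then $S\subseteq\cV(G_1-D)\subseteq f(S)$ for some $S\in\cS$. This gives (a). The union of two independent copies of $G_1$ contains at most $2^h\Lambda\Phi$ members of $\cV$ in expectation. So by Markov's inequality and~\eqref{binom} with $x=\eps$, condition (b) holds with $\log M=O(\eps\log(1/\eps)\Phi)=o(\Phi)$. Hence some $\cB_S$ is plausible. Fix this $S$ and put $\cM:=\cV\setminus f(S)$.

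Let $\Gamma'$ be the set of embeddings $\phi$ that avoid $F$ and satisfy $\phi(B_j)\in f(S)$ for all $j\in[\ell]$. Write $|\Gamma'|=\eta n^v$. To verify Lemma~\ref{repair}(b) it suffices to show that $\eta=o(1)$.

Take the random set $P\subseteq\cV$ of Lemma~\ref{cont} to be independent of $Z$. By Lemma~\ref{cont}(iii) and the definition of $\cI$,
\begin{equation}\label{lower}
\PP[Z\in\cD_{P\cap f(S)}]\geq\exp\big(-(2\Lambda+1)\eps^3\Phi\big).
\end{equation}
The event in~\eqref{lower} says that the product set $(P,Z)\subseteq\cV\sqcup K\sqcup\Gamma$ contains none of the sets
$$U_\phi:=\big(\{\phi(B_1),\dots,\phi(B_\ell)\},\ \phi(B_0),\ \{\phi\}\big),\qquad\phi\in\Gamma'.$$
We bound its probability from above using Proposition~\ref{janson}. By Fact~\ref{blocks}, each $U_\phi$ is present with probability
$$\theta:=\eps^{2\ell}(\lambda\eps)^{|B_0|}\lambda q\,p^h\geq\eps^\kappa q\,p^h.$$
Thus $\mu=\eta n^v\theta$, and $n^v\theta\geq\Phi$ by the choice of $q$. The diagonal terms contribute at most $n^v\theta\leq(n^v\theta)^2/\Phi$ to $\Delta$.

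Suppose that $\phi\neq\psi$ and $U_\phi\cap U_\psi\neq\emptyset$. Under $\phi$, the intersection corresponds to a non-empty $I\subseteq H$ that is a union of blocks and edges of $B_0$. Let $\theta_I$ be the probability that the intersection is present; it depends only on $I$. If $I$ is a single block, then $n^{v(I)}\theta_I=\eps^2\mu_I\geq\eps^2\Phi$. Otherwise $I$ is not tight, by Fact~\ref{blocks}, and $n^{v(I)}\theta_I\geq\eps^{6h}\mu_I\geq\Phi$ for large $n$. Given $\phi$ and $I$, there are $O(n^{v-v(I)})$ choices for $\psi$, and $U_\phi\cup U_\psi$ is present with probability $\theta^2/\theta_I$. Altogether,
$$\Delta=O\left(\frac{(n^v\theta)^2}{\eps^2\Phi}\right),\qquad\text{so}\qquad\PP[Z\in\cD_{P\cap f(S)}]\leq\exp\big(-\Omega(\eta^2\eps^2\Phi)\big).$$
Comparing with~\eqref{lower} gives $\eta^2=O(\eps)$, as required.

\medskip
\noindent\textbf{Step 4.} \emph{Conclusion.}

\smallskip
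By~\eqref{goal},~\eqref{Lambda} and Lemma~\ref{conc},
$$\EE[\tau_\cM(G_1)]\leq t+2\sqrt{h\Lambda\Phi\cdot o(\Phi)}=t+o(\Phi).$$
Couple $G_1\subseteq G$. Then $\tau_\cM(G)\leq\tau_\cM(G_1)+|\cV(G)\setminus\cV(G_1)|$, and the last term has expectation at most $h\eps\Lambda\Phi=o(\Phi)$. Lemma~\ref{repair} now gives $\rho^*\leq t+o(\Phi)$.
\end{proof}

\subsection{The resilience of being \texorpdfstring{$(H_1,\dots,H_r)$}{(H1,...,Hr)}-Ramsey}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Take $F=\emptyset$ and delete one edge from every copy of a subgraph $I$ with $\mu_I=\Phi$. This shows that $\rho\leq\Phi$.

For the lower bound, let $F$ be any $k$-graph on $[n]$ that is not $(H_2,\dots,H_r)$-Ramsey. By Ramsey's theorem there is a constant $R$ such that every $R$ vertices contain a copy of $H$ in $K-F$. So for $n\geq R$ there are at least $\binom nv/\binom Rv$ such copies. Put $\tau:=\tau_H(G-F)$. Given $G$, the set $(G-F)_{1/2}$ is $H$-free with probability at least $2^{-\tau}$. By Jensen's inequality and~\eqref{jansonJ},
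$$2^{-\EE[\tau]}\leq\EE[2^{-\tau}]\leq\PP[(K-F)_{p/2}\text{ is $H$-free}]\leq2^{-c\Phi},$$
where $c>0$ depends only on $H_1,\dots,H_r$. Hence $\rho\geq c\Phi$.

\smallskip
(ii) First consider any regular sequence with $p/p_0\to\infty$. By~\eqref{easy}, part (i) and Markov's inequality, $\res(G)\leq\rho+\sqrt\Phi$ with probability at least $1/(1+\sqrt\Phi)$. This event is therefore plausible, and Proposition~\ref{key} and~\eqref{easy} give
\begin{equation}\label{rhos}
\rho^*=\rho+o(\Phi).
\end{equation}

We may assume that $\delta<1$. Suppose that no $C$ works. Then for each $j\in\mathbb N$ there is a pair $(n,p)$ with $n\geq j$ and $p\geq jp_0$ for which
$$\PP[\res(G)\leq(1-\delta)\rho]>\exp(-\Phi/j)\qquad\text{or}\qquad\PP[\res(G)\geq(1+\delta)\rho]>j/\Phi.$$
Pass to a regular subsequence on which the same alternative always holds. In the first case, Proposition~\ref{key} gives $\rho\leq\rho^*\leq(1-\delta)\rho+o(\Phi)$, contradicting (i). In the second case, take a template $(F,\cM)$ attaining $\rho^*$. Then $\res(G)\leq\tau_\cM(G)$. The random variable $\tau_\cM(G)$ has mean $(1+o(1))\rho$ by~\eqref{rhos} and (i), and variance $O(\Phi)$ by Lemma~\ref{conc}. Chebyshev's inequality gives $\PP[\res(G)\geq(1+\delta)\rho]=O(1/\Phi)$, again a contradiction.

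\smallskip
(iii) By (i) and the same subsequence argument, it suffices to show that $\EE[\res(G)]=o(\Phi)$ along every regular sequence with $p/p_0\to0$. By~\eqref{PhiN} we have $\Phi=o(N)$. Let $J$ be a minimal tight subgraph of $H$. The expected number of pairs of distinct copies of $J$ in $G$ that share an edge is
$$O\Big(\sum_{\emptyset\neq I\subsetneq J}\mu_J^2/\mu_I\Big)=o(\Phi).$$
Delete all edges of all copies in such pairs. The remaining copies of $J$ are edge-disjoint. Give one edge of each of them colour $2$, and give all other remaining edges colour $1$. There is no copy of $H$ in colour $1$.

Since $e(H_2)\geq2$, some $H'\subseteq H_2$ with $e(H')\geq2$ satisfies $(e(H')-1)/(v(H')-k)=m_k(H_2)$. The edges of a copy of $H'$ in colour $2$ lie in $e(H')$ pairwise edge-disjoint copies of $J$. So the expected number of copies of $H'$ in colour $2$ is
$$O\Big(n^{v(H')}\big(n^{v(J)-k}p^{e(J)}\big)^{e(H')}\Big)=O\Big(n^{v(H')}(\Phi/n^k)^{e(H')}\Big)=O\Big(\Phi\,(\Phi/N)^{e(H')-1}\Big)=o(\Phi).$$
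Deleting one edge from each of them leaves a $k$-graph that is not $(H_1,\dots,H_r)$-Ramsey.
\end{proof}

\subsection{The resilience outside the critical windows}

\begin{proof}[Proof of Theorem~\ref{explicit}]
The restriction of a template on $n+1$ vertices to any $n$ of them is a template. Averaging over these restrictions gives $g_{a,b}(n)\leq\frac{n+1-a}{n+1}g_{a,b}(n+1)$. So $g_{a,b}(n)/\binom na$ is non-decreasing for $n\geq a$. It is bounded, and it is positive for large $n$ by Ramsey's theorem. Thus $\gamma_{a,b}$ exists and is positive.

By Theorem~\ref{main}(ii) and the subsequence argument, it suffices to prove that $\rho=(1+o(1))\gamma_{a,b}\binom nap^b$ along every sequence with $p/p_0\to\infty$ in which $(a,b)$ is $C$-dominant for some $C\to\infty$. Such a sequence is regular, with $\Phi=n^ap^b$. Its tight subgraphs are exactly those of type $(a,b)$, and each of them is a block.

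Two distinct members of $\cV$ that share an edge intersect in a copy of some $I\subseteq H$ with fewer than $b$ edges. This $I$ is not tight, so the expected number of such pairs in $G$ is $O(\sum_I\Phi^2/\mu_I)=o(\Phi)$. Discarding one member of each such pair leaves an edge-disjoint family. Hence, uniformly over $\cM\subseteq\cV$,
$$|\cM|p^b-o(\Phi)\leq\EE[\tau_\cM(G)]\leq|\cM|p^b.$$
So $\rho^*=g_{a,b}(n)p^b+o(\Phi)$, and~\eqref{rhos} completes the proof.
\end{proof}

\subsection{Open problems}\label{secopen}
In a critical window, Theorem~\ref{main} reduces the resilience to the Tur\'an-type quantity $\rho$, which we have not evaluated there. Doing so would involve optimisation problems on sparse random graphs. For example, let $H_1$ be the path with three edges, $H_2$ a single edge and $p=x/n$. The components of an $H_1$-free graph are stars and triangles. So, up to an error bounded by the number of triangles, $\res(G_{n,p})$ equals $e(G_{n,p})-n$ plus the domination number of $G_{n,p}$. In general we do not know the answer even to the following question.

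\begin{problem}
Let $x>0$ and let $p=xn^{-\alpha}\gg p_0$ lie in a critical window. Does $\rho/\Phi$ converge as $n\to\infty$?
\end{problem}

Theorem~\ref{main} also leaves open the asymptotics when $p$ is a fixed moderate multiple of $p_0$. Finally, Theorem~\ref{thmhst} has a counterpart in~\cite{hst} for Rado properties of random sets of integers. Our use of Theorem~\ref{thmat} has no obvious analogue in that setting.

\begin{problem}
Determine asymptotically the resilience of asymmetric Rado properties of random subsets of $[n]$ in the range where it is $o(pn)$.
\end{problem}

\end{document}
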